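\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}

\newcommand\Cc{{\mathcal{C}}}
\newcommand\Dc{{\mathcal{D}}}
\newcommand\Gc{{\mathcal{G}}}
\newcommand\Mc{{\mathcal{M}}}
\newcommand\Oc{{\mathcal{O}}}
\newcommand\Pc{{\mathcal{P}}}
\newcommand\Rc{{\mathcal{R}}}
\newcommand\Sf{{\mathfrak S}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Reals{{\mathbf R}}
\newcommand\eps{\epsilon}
\newcommand\sep{\operatorname{sep}}
\newcommand\Lip{\operatorname{Lip}}
\newcommand\SO{\operatorname{SO}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Topology of spaces of well--separated spherical designs}
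\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the space $\Dc_{N,t}$ of spherical $t$--designs of $N$ distinct points in $S^d$, $d\ge2$,
for every strength $t$ and in the range $N\ge Ct^d$, whose order is optimal.
We prove that any two well--separated designs are joined by a path of well--separated designs.
More generally, if $N\ge C(k+1)t^d$, then every $k$--parameter family of $N$--point configurations can be deformed,
without collisions, into a family of well--separated $t$--designs, relative to any subcomplex on which
it is already such a family.
Consequently, in degrees below $k$, the homotopy and homology groups that well--separated designs carry in $\Dc_{N,t}$
are exactly those of the configuration space of the sphere.
For example, on $S^2$ every braid is traced by a loop of $t$--designs, and a loop of well--separated designs
is contractible in $\Dc_{N,t}$ if and only if its braid is trivial.
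The case $k=0$ is the existence theorem of Bondarenko, Radchenko and Viazovska.
On $S^2$ we also show that, for $N\ge Ct^2$, well--separated designs carry all the homology of the moduli space $\Mc_{0,N}$
up to a degree of order $\sqrt N$, and that this order is sharp.
\end{abstract}

\maketitle

\section{Introduction}

A {\em spherical $t$--design} \cite{DGS} is a list $X=(x_1,\ldots,x_N)$ of distinct points of the unit sphere
$S^d\subseteq\Reals^{d+1}$ such that
\begin{equation}\label{eq:design}
\frac1N\sum_{i=1}^NP(x_i)=\int_{S^d}P\,d\sigma\qquad(P\in\Pc_t),
\end{equation}
where $\sigma$ is normalized surface measure and $\Pc_t$ is the space of real polynomials of degree at most $t$,
restricted to $S^d$.
The $2$--designs are the spherical tight frames whose vectors are distinct and sum to zero.
A list is called {\em $c$--separated} if $|x_i-x_j|\ge cN^{-1/d}$ whenever $i\ne j$.
One speaks of {\em well--separated} designs when $c$ is independent of $N$ and $t$.
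Every $t$--design has at least a constant times $t^d$ points \cite{DGS}.
Bondarenko, Radchenko and Viazovska proved that $t$--designs exist for all $N\ge C_dt^d$ \cite{BRV1},
and then that they can be taken well separated \cite{BRV2}.

Dykema and Strawn \cite{DS} found the manifold structure of spaces of spherical tight frames
and conjectured that, apart from obvious exceptions, these spaces are connected.
This frame homotopy problem was solved by Cahill, Mixon and Strawn \cite{CMS}, and much is now known about
higher homotopy groups as well; see \cite{NS}, \cite{CNS}, \cite{Ma} and \cite{BKNS}.
Those proofs use interlacing eigenvalues, moment maps and Grassmannians, all of which depend on the equations being quadratic.
For designs of arbitrary strength, the results known to us concern existence, completion \cite{JZ}, or rigidity:
Kamio \cite{Ka} proved that a $t$--design with sufficiently many points has a nontrivial local deformation.

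In this paper we address the homotopy problem for well--separated designs of every strength, at the optimal order of $N$.
Let $\Cc_N$ be the configuration space of lists of $N$ distinct points of $S^d$,
let $\Dc_{N,t}\subseteq\Cc_N$ be the set of $t$--designs, and let $\Dc_{N,t}(c)$ be the set of those that are $c$--separated.
Our main result is Theorem~\ref{thm:main}.
It says that if $N\ge C(k+1)t^d$ and $K$ is a complex of dimension $k$, then every map of pairs
\[
(K,L)\longrightarrow(\Cc_N,\Dc_{N,t}(c))
\]
is homotopic, relative to $L$, to a map into $\Dc_{N,t}(c')$, where $c'=c_1/(k+1)^2$
and where $C$ and $c_1$ depend only on $d$ and $c$.
For $k=0$ this is the theorem of \cite{BRV2}.
For $k=1$ it says that any two well--separated designs are joined by a path of well--separated designs,
and for $k=2$ it identifies loops of such designs on $S^2$, up to homotopy, with spherical braids.
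There is also a version that assumes neither separation nor a bound on $N$:
for a constant $A$ depending only on $d$, any two $At$--designs of the same size are joined by a path of $t$--designs.

The main device is a long thin tube that winds through the sphere and fills all of it except a wall of codimension one.
In a generic $k$--parameter family, at most $k$ points lie on the wall and at most $k+1$ lie in one cross section.
Sliding along the tube therefore redistributes the points at will, with an error of $O(k+1)$ points, and causes no collisions.
What remains is corrected by Lipschitz vector fields, which again cause no collisions.

On the $2$--sphere we go beyond the range of Theorem~\ref{thm:main}.
The orbit space $\Gc_{N,t}(c)=\Dc_{N,t}(c)/\SO(3)$, which is the analogue of the orbit space studied in \cite{DS},
maps to the moduli space $\Mc_{0,N}$ of $N$ points on the Riemann sphere.
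We show in Theorem~\ref{thm:M0N} that for $N\ge Ct^2$ and small $c$ this map is surjective on integral homology
in all degrees $j\le\sqrt N/20$, and is not surjective when $2\pi\sqrt N/c\le j\le N-3$.

We do not prove that all of $\Dc_{N,t}$ is connected.
Our method leaves out designs whose points are gathered into a few tight clusters,
and it loses a constant factor in the separation.

Several ingredients come from earlier work.
The norm $\int|\nabla P|$ and its sampling inequalities are central to \cite{BRV1},
and Newton--type arguments for designs appear in \cite{CW}.
Stratifying configurations by ties in one coordinate goes back to Fox and Neuwirth \cite{FN}.
Comparisons between hard disks and points in a range of degrees, and obstructions given by collinear points,
are found in \cite{Al} and \cite{AKM}.
The zonal partitions in \S\ref{sec:S2} are of the kind used in \cite{RSZ}.

The paper is arranged as follows.
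In~\S\ref{sec:ineq} we collect inequalities for polynomials.
In~\S\ref{sec:mfld} we show that well--separated designs are manifold points of $\Dc_{N,t}$,
and that families of approximate designs can be corrected to exact ones.
In~\S\ref{sec:tube} we rearrange families of configurations.
In~\S\ref{sec:connected} we prove the main theorem, and in~\S\ref{sec:S2} we treat the $2$--sphere.

\section{Sampling inequalities}\label{sec:ineq}

Throughout, $d\ge2$ and $t\ge1$.
Distances are Euclidean, and $B(y,r)=\{x\in S^d\mid|x-y|\le r\}$ is called a cap of radius $r$.
The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$.
For $X\in\Cc_N$ we let $\mu_X=\frac1N\sum_i\delta_{x_i}$ and $\sep(X)=\min_{i\ne j}|x_i-x_j|$.

For $P\in\Pc_t$, the spherical gradient $\nabla P:S^d\to\Reals^{d+1}$ has components in $\Pc_{t+1}$.
We write $\nabla^2P$ for the tangential derivative of this map, and we put
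\[
\|P\|=\int|\nabla P|\,d\sigma,\qquad
P^*(x)=\sup_{B(x,1/t)}\big(|\nabla P|+t^{-1}|\nabla^2P|\big).
\]
Thus $\|\cdot\|$ is a norm on $\Pc_t/\Reals$.
The vector $\Omega P=(x_a\partial_bP-x_b\partial_aP)_{a<b}$ has components in $\Pc_t$, and $|\Omega P|=|\nabla P|$.

\begin{defi}\label{def:esb}\rm
For a probability measure $\mu$ on $S^d$, let
\begin{gather*}
e(\mu)=t\sup_{\|P\|=1}\Big|\int P\,d(\mu-\sigma)\Big|,\qquad
s(\mu)=\inf_{\|P\|=1}\int|\nabla P|\,d\mu,\\
b(\mu)=t^d\sup_y\mu(B(y,1/t)),
\end{gather*}
where $P$ ranges over $\Pc_t$.
We use $b(\mu)$ for any finite positive measure, and we write $e(X)$ for $e(\mu_X)$, etc.
\end{defi}

A configuration is a $t$--design if and only if $e(X)=0$.
The functions $e$ and $b$ are convex and $s$ is concave.
Moreover $e(\sigma)=0$, $s(\sigma)=1$ and $b(\sigma)\lesssim1$.

We need two known facts.
The first is the existence of localized kernels \cite[\S2.6]{DX}.
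There is a symmetric function $K_t(x,y)$, of degree at most $2t$ in each variable, such that
$Q(x)=\int K_t(x,y)Q(y)\,d\sigma(y)$ for all $Q\in\Pc_t$, such that $K_t(y,y)\gtrsim t^d$, and such that
\begin{equation}\label{eq:kernel}
|K_t(x,y)|+t^{-1}|\nabla_xK_t(x,y)|\lesssim t^d(1+t|x-y|)^{-d-2}.
\end{equation}

The second is the Logvinenko--Sereda theorem of Marzo and Ortega--Cerd\`a \cite{MO}.
Given $R,\gamma>0$, there is $C'=C'(d,R,\gamma)$ such that if a measurable set $E$ satisfies
$\sigma(E\cap B(y,R/t))\ge\gamma t^{-d}$ for all $y$, then
\begin{equation}\label{eq:LS}
\int|Q|\,d\sigma\le C'\int_E|Q|\,d\sigma\qquad(Q\in\Pc_t).
\end{equation}
(In \cite{MO} this is stated for a sequence of sets $E_t$.
The form above follows by choosing a nearly extremal set for each $t$.
For fixed $t$ the best constant is finite, because $\sigma(E)$ is bounded below and $\Pc_t$ is a finite dimensional space
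of analytic functions.)

Applying $K_{2t}$ to the components of $\nabla P$ and using~\eqref{eq:kernel}, we get
\[
P^*(x)\lesssim t^d\int(1+t|x-y|)^{-d-2}|\nabla P(y)|\,d\sigma(y).
\]
Since $\int(1+t|x-y|)^{-d-2}\,d\mu(x)\lesssim b(\mu)t^{-d}$, it follows that
\begin{equation}\label{eq:max}
\int P^*\,d\mu\lesssim b(\mu)\|P\|
\end{equation}
for every finite positive measure $\mu$.
Also, if $|x-y|\le r\le1/t$, then integration along a geodesic gives
\begin{equation}\label{eq:lip}
|P(x)-P(y)|\le2rP^*(y),\qquad|\nabla P(x)-\nabla P(y)|\le2rtP^*(y).
\end{equation}

\begin{lemma}\label{lem:move}
Suppose the probability measures $\mu$ and $\nu$ have a coupling supported on $\{|x-y|\le r\}$, where $r\le1/t$.
Then
\[
b(\mu)\lesssim b(\nu),\qquad|e(\mu)-e(\nu)|+|s(\mu)-s(\nu)|\lesssim rt\,b(\nu).
\]
\end{lemma}
\begin{proof}
The first inequality holds because $\mu(B(y,1/t))\le\nu(B(y,2/t))$.
For the second, integrate~\eqref{eq:lip} against the coupling and apply~\eqref{eq:max} to $\nu$.
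\end{proof}

The next lemma is well known; we include the short proof.

\begin{lemma}\label{lem:mass}
There is $R=R(d)$ such that every $t$--design $X$ satisfies $b(X)\lesssim1$ and
$\mu_X(B(y,R/t))\gtrsim t^{-d}$ for all $y\in S^d$.
\end{lemma}
\begin{proof}
If $t<8$, any $R\ge16$ will do.
Otherwise let $F=K_{\lfloor t/8\rfloor}(\cdot,y)$, so that $F^2$ has degree at most $t/2$.
We have $F(y)\gtrsim t^d$, so by~\eqref{eq:kernel}, $F\gtrsim t^d$ on a cap about $y$ of radius $\asymp1/t$.
Using~\eqref{eq:kernel} again,
\[
\int F^2\,d\sigma\asymp t^d,\qquad\int F(x)^2|x-y|^2\,d\sigma(x)\lesssim t^{d-2}.
\]
Applying~\eqref{eq:design} to $F^2$ shows that the cap has $\mu_X$--measure $O(t^{-d})$.
Hence $b(X)\lesssim1$.
Now let $Q(x)=F(x)^2(R^2t^{-2}-|x-y|^2)$, which lies in $\Pc_t$.
If $R=R(d)$ is large, then $\int Q\,d\sigma\ge t^{d-2}$.
But $Q\le0$ outside $B(y,R/t)$ and $Q\lesssim t^{2d-2}$ inside, so~\eqref{eq:design} gives the lower bound.
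\end{proof}

\begin{prop}\label{prop:sampling}
Let $0<c\le1$.
\begin{enumerate}
\item If $X$ is a $3t$--design, then $s(X)\gtrsim1$.
\item There are $C,\alpha>0$, depending only on $d$ and $c$, such that $s(X)\ge\alpha$
whenever $N\ge Ct^d$ and $X\in\Dc_{N,t}(c)$.
\end{enumerate}
\end{prop}
\begin{proof}
If $X$ is a $3t$--design and $P\in\Pc_t$, then
$\Omega P(y)=\int K_t(y,x)\Omega P(x)\,d\mu_X(x)$.
Taking norms and integrating in $y$ gives~(i).

For~(ii), let $r=cN^{-1/d}/3$, which we may assume is at most $1/t$, and let $E$ be the union of the disjoint caps $B(x_i,r)$.
By Lemma~\ref{lem:mass}, $\sigma(E\cap B(y,(R+1)/t))\gtrsim c^dt^{-d}$ for all $y$.
Applying~\eqref{eq:LS} to the components of $\Omega P$, we find $\alpha'=\alpha'(d,c)>0$ with
\[
\alpha'\|P\|\le\int_E|\nabla P|\,d\sigma
\lesssim r^d\sum_i\big(|\nabla P(x_i)|+rtP^*(x_i)\big)
\lesssim\int|\nabla P|\,d\mu_X+rt\|P\|.
\]
Here we used~\eqref{eq:lip}, \eqref{eq:max} and $b(X)\lesssim1$.
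When $N/t^d$ is large, the last term is absorbed by the left side.
\end{proof}

\section{Manifold structure}\label{sec:mfld}

Let $\Phi:\Cc_N\to(\Pc_t/\Reals)^*$ be given by $\Phi(X)(P)=\int P\,d(\mu_X-\sigma)$, so that $\Dc_{N,t}=\Phi^{-1}(0)$.
Its differential at $X$, on a tangent vector $v=(v_1,\ldots,v_N)$, is
\begin{equation}\label{eq:DPhi}
D\Phi_X(v)(P)=\frac1N\sum_i\langle\nabla P(x_i),v_i\rangle.
\end{equation}
For $\alpha>0$ let
\[
\Rc_{N,t}(\alpha)=\{X\in\Dc_{N,t}\mid s(X)\ge\alpha\},\qquad\Rc_{N,t}=\bigcup_{\alpha>0}\Rc_{N,t}(\alpha).
\]

\begin{prop}\label{prop:mfld}
The set $\Rc_{N,t}$ is open in $\Dc_{N,t}$ and, if nonempty, is a real analytic submanifold of $\Cc_N$
of dimension $dN-\dim\Pc_t+1$.
It contains $\Dc_{N,3t}$, and it contains $\Dc_{N,t}(c)$ when $N\ge C(d,c)t^d$.
\end{prop}
\begin{proof}
By~\eqref{eq:DPhi}, a polynomial annihilates the range of $D\Phi_X$ exactly when its gradient vanishes on $X$.
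So $X$ is a regular point of $\Phi$ if and only if $s(X)>0$.
Apply the implicit function theorem and Proposition~\ref{prop:sampling}.
\end{proof}

It will be convenient to make our constructions in the space $\Cc_N/\Sf_N$ of unordered configurations.
Since $\Cc_N\to\Cc_N/\Sf_N$ is a covering map, all the homotopies we construct lift to ordered configurations.

\begin{prop}\label{prop:correct}
Given $0<\alpha\le1\le\beta$, there is $\eta=\eta(d,\alpha,\beta)>0$ with the following property.
Let $Z$ be a compact metric space and let $f:Z\to\Cc_N/\Sf_N$ be continuous, with
\[
e(f(z))\le\eta,\qquad s(f(z))\ge\alpha,\qquad b(f(z))\le\beta\qquad(z\in Z).
\]
Then $f$ is homotopic to a map $g$ such that every $g(z)$ is a $t$--design with
$s(g(z))\ge\alpha/2$ and $\sep(g(z))\ge\sep(f(z))/2$.
The homotopy is stationary wherever $f(z)$ is a $t$--design.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:move} there are $\beta'\lesssim\beta$ and $\kappa=\kappa(d,\alpha,\beta)\in(0,1)$ such that any configuration $X$
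obtained from some $f(z)$ by moving each point at most $\kappa/t$ satisfies
\begin{equation}\label{eq:region}
s(X)\ge\alpha/2,\qquad b(X)\le\beta'.
\end{equation}
For a Lipschitz tangent vector field $V$ on $S^d$, put $[V]=t\sup|V|+\Lip(V)$.
We claim that there is $A=A(d,\alpha,\beta)$ such that for each $X$ satisfying~\eqref{eq:region} some $V$ satisfies
\begin{equation}\label{eq:solve}
D\Phi_X(V|_X)=-\Phi(X),\qquad[V]\le Ae(X).
\end{equation}

Let $0<\delta<1$.
Take a partition of unity $(\psi_j)$ of bounded overlap, with $\psi_j$ supported in a cap $B(y_j,\delta/t)$
and $\Lip(\psi_j)\lesssim t/\delta$.
Given $P\in\Pc_t$, choose unit vectors $u_j$ with $\langle u_j,\nabla P(y_j)\rangle=|\nabla P(y_j)|$,
and let $V_P(x)$ be the tangential part of $\sum_j\psi_j(x)u_j$.
Then $[V_P]\le C_0t/\delta$ with $C_0=C_0(d)$, and by~\eqref{eq:lip},
\[
\langle V_P(x),\nabla P(x)\rangle\ge|\nabla P(x)|-4\delta P^*(x).
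\]
By~\eqref{eq:max} and~\eqref{eq:region}, a small $\delta=\delta(d,\alpha,\beta)$ gives
$D\Phi_X(V_P|_X)(P)\ge\frac\alpha4\|P\|$.
The image of $\{V\mid[V]\le C_0t/\delta\}$ in $(\Pc_t/\Reals)^*$ is compact and convex.
By the separation theorem, it therefore contains every functional of norm at most $\alpha/4$.
As $\Phi(X)$ has norm $e(X)/t$, this proves~\eqref{eq:solve}, with $A=4C_0/(\alpha\delta)$.

We now perform Newton steps on the whole family.
Suppose $z\mapsto X_z$ is a continuous family satisfying~\eqref{eq:region}, and put $e_z=e(X_z)\le\eta$.
If $e_{z_0}>0$, then a solution $V$ of~\eqref{eq:solve} at $z_0$ satisfies
\begin{equation}\label{eq:approx}
t\,\|\Phi(X_z)+D\Phi_{X_z}(V|_{X_z})\|\le e_z/4,\qquad[V]\le2Ae_z
\end{equation}
for all $z$ near $z_0$.
These conditions are convex in $V$.
A partition of unity on the open set $\{e_z>0\}$ therefore gives a continuous family of fields $V_z$ satisfying~\eqref{eq:approx},
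and it extends continuously by $V_z=0$ where $e_z=0$.
Move each point $x$ of $X_z$ along the path
\begin{equation}\label{eq:step}
\tau\mapsto\frac{x+\tau V_z(x)}{|x+\tau V_z(x)|},\qquad0\le\tau\le1,
\end{equation}
to its endpoint $x'$.
If $2A\eta\le1$, then Taylor's formula gives
\[
|P(x')-P(x)-\langle\nabla P(x),V_z(x)\rangle|\lesssim t|V_z(x)|^2P^*(x).
\]
By~\eqref{eq:max}, the new value of $e$ is at most $e_z/4+O(A^2\beta'e_z^2)$, which is at most $e_z/2$ when $\eta$ is small.
During~\eqref{eq:step} each point moves at most $2Ae_z/t$.
The displacement, as a function of $x$, has Lipschitz constant $O(Ae_z)$,
so each distance between two points is multiplied by $1+O(Ae_z)$.

Start with $X_z=f(z)$ and iterate.
The total displacement of a point is at most $4A\eta/t$.
For small $\eta$ this is at most $\kappa/t$, so~\eqref{eq:region} holds at every stage,
and the distance between two points never falls below half its initial value.
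The steps, performed on the time intervals $[1-2^{-n},1-2^{-n-1}]$, converge uniformly and form the required homotopy.
\end{proof}

\section{Rearranging configurations}\label{sec:tube}

Let $U=(0,1)^{d-1}$.
We begin by constructing the tube.

\begin{lemma}\label{lem:tube}
Let $n$ be a positive integer, $h=1/n$ and $\ell=2n^d$.
There are a closed semialgebraic set $W\subseteq S^d$ of dimension at most $d-1$
and a continuous map $\psi:[0,\ell]\times U\to S^d$ such that
\begin{enumerate}
\item $\psi$ maps $\{0,\ell\}\times U$ into $W$, and restricts to a semialgebraic homeomorphism of $(0,\ell)\times U$
onto $S^d\setminus W$;
\item the closures of the sets $\psi([j-1,j]\times U)$, $1\le j\le\ell$, cover $S^d$ and have diameter $O(h)$,
and a cap of radius $r\ge h$ meets $O((r/h)^d)$ of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a semialgebraic bi--Lipschitz homeomorphism of $[0,1]^d$ onto a closed hemisphere.
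Extend it by reflection to a map $\phi$ of the box $Q=[-1,1]\times[0,1]^{d-1}$ onto $S^d$.
Then $\phi$ is an open embedding on the interior of $Q$, with image disjoint from $\phi(\partial Q)$.

Divide $Q$ into cubes of side $h$, and number them $Q_1,\ldots,Q_\ell$ by going back and forth along rows, layer after layer,
so that $E_j=Q_j\cap Q_{j+1}$ is a facet.
The cubes $Q_1$ and $Q_\ell$ lie in corners of $Q$; let $E_0$ and $E_\ell$ be facets of them lying in $\partial Q$.
The union of the relative interiors of $E_{j-1}$, $Q_j$ and $E_j$ is semialgebraically homeomorphic to $[j-1,j]\times U$,
with the two facets as its ends.
This is clear if the facets are opposite.
If they are adjacent, say $\{y_1=0\}$ and $\{y_2=0\}$ in the unit cube, use the coordinates
\[
\Big(\frac{y_1}{y_1+y_2},\ \max(y_1,y_2),\ y_3,\ldots,y_d\Big).
\]
After composing successively with homeomorphisms of $U$, these parametrizations agree on the common facets.
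Let $\psi$ be their union followed by $\phi$, and let $W$ be the complement of $\psi((0,\ell)\times U)$.
Then $W$ lies in the image of the boundaries of the cubes, and (i) and~(ii) follow.
\end{proof}

Define $\rho:S^d\setminus W\to(0,\ell)$ by $\rho(\psi(\xi,u))=\xi$.
Fix a Borel partition of $S^d$ into {\em cells} $T_1,\ldots,T_\ell$, with $T_j$ contained in the closure of $\psi([j-1,j]\times U)$
and $T_j\setminus W=\{j-1<\rho\le j\}$.
For probability measures $\mu$ and $\nu$, put
\[
\Delta(\mu,\nu)=\max_j|(\mu-\nu)(T_1\cup\cdots\cup T_j)|.
\]

\begin{prop}\label{prop:slide}
Let $K$ be a finite simplicial complex of dimension at most $k<N$ and let $f:K\to\Cc_N/\Sf_N$ be continuous.
Then $f$ can be deformed, moving each point by an arbitrarily small distance, to a map $f'$
for which there is a homotopy $(H_\tau)_{0\le\tau\le1}$ in $\Cc_N/\Sf_N$ with $H_0=f'$ and
\begin{equation}\label{eq:slide}
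\Delta\big(\mu_{H_\tau(p)},\,(1-\tau)\mu_{f'(p)}+\tau\sigma\big)\le\frac{5(k+1)}N\qquad(p\in K,\ 0\le\tau\le1).
\end{equation}
\end{prop}
\begin{proof}
Consider the configurations having $k+1$ points in $W$, and those having $k+2$ points outside $W$ with the same value of $\rho$.
The fibers of $\rho$ have dimension $d-1$, so these configurations form a semialgebraic subset of $\Cc_N$ of codimension at least $k+1$.
Its image in $\Cc_N/\Sf_N$ is a countable union of submanifolds of codimension greater than $k$.
By general position, an arbitrarily small deformation takes $f$ to a map $f'$ that avoids it.

Since $K$ is compact, there is $\delta>0$ such that every $f'(p)$ has at most $k$ points at distance less than $\delta$ from $W$.
Call the other points {\em good}.
Let $G$ be the set of points of $S^d$ at distance at least $\delta/2$ from $W$, a compact subset of the tube.
By compactness again, there is $\eps>0$ such that $\rho\le\ell-\eps$ on $G$, and such that for each $p$,
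at most $k+1$ points of $f'(p)\cap G$ have $\rho$ in any one interval of length $\eps$.

Let $\omega:S^d\to[0,1]$ be continuous, supported in $G$, and equal to $1$ at distance at least $\delta$ from $W$.
Let $\theta(y)=\min(1,\max(0,y))$, and for $\xi\in[0,\ell]$ put
\[
\tilde F_p(\xi)=\frac\xi\ell+\sum_{x\in f'(p)\cap G}\omega(x)\,\theta\Big(\frac{\xi-\rho(x)}\eps\Big),
\qquad F_p(\xi)=N\,\frac{\tilde F_p(\xi)}{\tilde F_p(\ell)}.
\]
Then $F_p:[0,\ell]\to[0,N]$ is an increasing homeomorphism depending continuously on $p$.
Let $n_p(\xi)$ be the number of good points of $f'(p)$ with $\rho\le\xi$.
By the choice of $\delta$ and $\eps$, we have $|\tilde F_p-n_p|\le k+1$ and $|\tilde F_p(\ell)-N|\le k+1$.
Hence
\begin{equation}\label{eq:count}
|F_p(\xi)-n_p(\xi)|\le2(k+1)\qquad(0\le\xi\le\ell).
\end{equation}
The function $F(\xi)=N\sigma\{\rho\le\xi\}$ is also an increasing homeomorphism from $[0,\ell]$ to $[0,N]$.
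Put
\[
F_{p,\tau}=(1-\tau)F_p+\tau F,\qquad g_{p,\tau}=F_{p,\tau}^{-1}\circ F_p.
\]

Choose a continuous, compactly supported $\chi:U\to[0,1]$ such that $\chi(u)=1$ whenever $\psi(\xi,u)\in G$ for some $\xi$.
Define $\Theta_{p,\tau}:S^d\to S^d$ to be the identity on $W$, and elsewhere let
\[
\Theta_{p,\tau}(\psi(\xi,u))=\psi\big((1-\chi(u))\xi+\chi(u)g_{p,\tau}(\xi),\,u\big).
\]
This map is a bijection, since it is increasing along each curve $u=\mathrm{const}$ and fixes its ends.
It is jointly continuous in $p$, $\tau$ and the point.
Indeed, it is continuous on the compact set $\psi([0,\ell]\times\operatorname{supp}\chi)$, and it is the identity outside
the open subset $\psi((0,\ell)\times\{\chi>0\})$.
Thus $H_\tau(p)=\Theta_{p,\tau}(f'(p))$ is a homotopy in $\Cc_N/\Sf_N$ starting at $f'$.

On good points, $\Theta_{p,\tau}$ changes $\rho$ by $g_{p,\tau}$.
So the number of good points whose images have $\rho\le j$ is $n_p(F_p^{-1}(F_{p,\tau}(j)))$.
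By~\eqref{eq:count}, this is within $2(k+1)$ of $F_{p,\tau}(j)$, and hence within $4(k+1)$ of $(1-\tau)n_p(j)+\tau F(j)$.
The points that are not good alter the comparison by at most $k$, which gives~\eqref{eq:slide}.
\end{proof}

\begin{lemma}\label{lem:compare}
Suppose $\Delta(\mu,\nu)\le5h^d$ and $b(\nu)\lesssim1$.
If $ht$ is smaller than a constant depending only on $d$, then
\[
b(\mu)\lesssim1,\qquad|e(\mu)-e(\nu)|+|s(\mu)-s(\nu)|\lesssim ht.
\]
\end{lemma}
\begin{proof}
Choose $y_j\in T_j$, and let
\[
\mu'=\sum_j\mu(T_j)\delta_{y_j},\qquad\nu'=\sum_j\nu(T_j)\delta_{y_j},\qquad\lambda=h^d\sum_j\delta_{y_j}.
\]
Lemma~\ref{lem:tube}(ii) gives $b(\lambda)\lesssim1$, and Lemma~\ref{lem:move} gives $b(\nu')\lesssim1$.
Since $\mu'\le\nu'+10\lambda$, we have $b(\mu')\lesssim1$.
By Lemma~\ref{lem:move}, $b(\mu)\lesssim1$, and it suffices to compare $\mu'$ with $\nu'$.
For any function $g$, summation by parts gives
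\[
\Big|\int g\,d(\mu'-\nu')\Big|\le5h^d\sum_{j<\ell}|g(y_{j+1})-g(y_j)|.
\]
Here $|y_{j+1}-y_j|\lesssim h$.
By~\eqref{eq:lip}, and by~\eqref{eq:max} applied to $\lambda$, the right side is $O(h\|P\|)$ for $g=P$
and $O(ht\|P\|)$ for $g=|\nabla P|$.
\end{proof}

Sliding can bring points very close together.
The following lemma separates them again.

\begin{lemma}\label{lem:spread}
Let $m\ge2$ be an integer, $0<r\le1$ and $a=r/(4m^2)$.
Let $f:Z\to\Cc_N/\Sf_N$ be continuous, and suppose each $f(z)$ has at most $m$ points in every cap of radius $r$.
Then there is a homotopy, moving each point by at most $r$, from $f$ to a map $g$ with $\sep(g(z))\ge a$ for all $z$.
It is stationary wherever $\sep(f(z))\ge2a$.
\end{lemma}
\begin{proof}
Let $\Oc$ be the open set of configurations having at most $m$ points in every cap of radius $r/2$.
We will find a smooth vector field $v$ on $\Oc$ with $|v_i|<m$ for all $i$, vanishing where $\sep\ge2a$,
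along which every distance $|x_i-x_l|\le a$ increases at a rate greater than $1$.
These conditions are convex, so it suffices to satisfy them near each $X\in\Oc$.
If $\sep(X)>a$, take $v=0$ near $X$.

Otherwise, join two points of $X$ when their distance is at most $a$, and call the components of this graph clusters.
A cluster has at most $m$ points, since a connected set of $m+1$ points would lie in a cap of radius $ma\le r/2$.
Let
\[
w_i=\sum_j\frac{x_i-x_j}{|x_i-x_j|},\qquad v_i=w_i-\langle w_i,x_i\rangle x_i,
\]
where the sum is over the other points in the cluster of $x_i$.
Suppose $x_i$ and $x_l$ are in the same cluster.
In $\langle w_i-w_l,x_i-x_l\rangle$, each $j\ne i,l$ contributes a nonnegative amount,
because the gradient of the convex function $|x-x_j|$ is monotone.
The two remaining terms contribute $2|x_i-x_l|$.
Furthermore,
\[
0\le\langle w_i,x_i\rangle=\tfrac12\sum_j|x_i-x_j|\le\tfrac12m^2a\le\tfrac18.
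\]
So $|x_i-x_l|$ increases along $v$ at a rate of at least $7/4$.
Any smooth extension of $v$ has the required properties on a small neighborhood of $X$ contained in $\{\sep<2a\}$.

Now flow along $v$ for time $a$.
Each point moves at most $ma\le r/8$, and $\min(a,\sep)$ does not decrease.
So the trajectory of $f(z)$ stays in a compact subset of $\Oc$ and exists for the whole time.
At the end all distances are at least $a$.
\end{proof}

\section{Connectedness}\label{sec:connected}

\begin{thm}\label{thm:main}
Let $d\ge2$, $t\ge1$ and $k\ge0$.
Let $K$ be a finite simplicial complex of dimension at most $k$ and let $L$ be a subcomplex, possibly empty.
\begin{enumerate}
\item For $0<c\le1$ there are $C>0$ and $0<c_1\le c$, depending only on $d$ and $c$, such that if $N\ge C(k+1)t^d$,
then every continuous map
\[
f:(K,L)\to(\Cc_N,\Dc_{N,t}(c))
\]
is homotopic relative to $L$ to a map into $\Dc_{N,t}(c_1/(k+1)^2)$.
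\item For $0<\alpha\le1$ there is $C>0$, depending only on $d$ and $\alpha$, such that if $N\ge C(k+1)t^d$,
then every continuous map
\[
f:(K,L)\to(\Cc_N,\Rc_{N,t}(\alpha))
\]
is homotopic relative to $L$ to a map into $\Rc_{N,t}(\alpha/4)$.
\end{enumerate}
The same statements hold for the quotients of all these spaces by $\Sf_N$.
\end{thm}
\begin{proof}
By homotopy lifting, it suffices to treat unordered configurations.
In case~(i), Proposition~\ref{prop:sampling} provides $\alpha=\alpha(d,c)\in(0,1]$ with $s(f(p))\ge\alpha$ for $p\in L$,
so we may treat the two cases together.
Take the tube of Lemma~\ref{lem:tube} with $n=\lfloor(N/(k+1))^{1/d}\rfloor$.
Then
\[
\frac{k+1}N\le h^d\le2^d\,\frac{k+1}N,\qquad ht\le2C^{-1/d}.
\]
Apply Proposition~\ref{prop:slide}, moving points by at most $h$ in the deformation from $f$ to $f'$,
and in case~(i) by at most $cN^{-1/d}/4$.
Let $J:K\times[0,1]\to\Cc_N/\Sf_N$ be this deformation followed by the homotopy $H$, and let
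\[
Z=(K\times\{1\})\cup(L\times[0,1]).
\]

We claim that every configuration $X$ in $J(Z)$ satisfies
\begin{equation}\label{eq:onZ}
e(X)\lesssim ht,\qquad s(X)\ge\alpha-O(ht),\qquad b(X)\lesssim1.
\end{equation}
For $p\in L$, this holds during the deformation from $f(p)$ to $f'(p)$ by Lemmas~\ref{lem:move} and~\ref{lem:mass}.
The other configurations in $J(Z)$ are the $H_\tau(p)$ with $p\in L$ or $\tau=1$.
For these, the measure
\[
\nu=(1-\tau)\mu_{f'(p)}+\tau\sigma
\]
satisfies~\eqref{eq:onZ}, since $e$ and $b$ are convex and $s$ is concave.
Now~\eqref{eq:slide} and Lemma~\ref{lem:compare} prove the claim.

In case~(i) we next restore separation.
For $p\in L$, the configurations between $f(p)$ and $f'(p)$ are $(c/2)$--separated,
so they have $O(c^{-d}(k+1))$ points in each cell.
Also $N\sigma(T_j)\lesssim k+1$.
By~\eqref{eq:slide}, $H_\tau(p)$ has at most $N\nu(T_j)+10(k+1)$ points in $T_j$.
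A cap of radius $r=N^{-1/d}\le h$ meets $O(1)$ cells.
Hence every $X$ in $J(Z)$ has at most $m=m_0(k+1)$ points in every such cap,
for an integer $m_0=m_0(d,c)\ge2/c$.
Apply Lemma~\ref{lem:spread} to $J|_Z$.
The homotopy is stationary on $L\times\{0\}$, since $2a\le cr$.
The resulting configurations are $1/(4m^2)$--separated, and by Lemma~\ref{lem:move} they still satisfy~\eqref{eq:onZ}.

In either case, if $C$ is large, then~\eqref{eq:onZ} allows us to apply Proposition~\ref{prop:correct} with $\alpha/2$ in place of $\alpha$.
We conclude that $J|_Z$ is homotopic, relative to $L\times\{0\}$, to a map $g$ whose values are $t$--designs with $s\ge\alpha/4$.
In case~(i) they are $c_1/(k+1)^2$--separated, with $c_1=1/(8m_0^2)$.

Finally, $Z$ is a strong deformation retract of $K\times[0,1]$; let $\pi$ be the retraction.
Then $f=J(\cdot,0)$ is homotopic relative to $L$ to $J\circ\pi(\cdot,0)$, and hence to $g\circ\pi(\cdot,0)$.
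\end{proof}

Taking $K$ to be a point, $L$ empty and $c=1$, we obtain $c_0=c_0(d)\in(0,1]$ such that $\Dc_{N,t}(c_0)$ is nonempty
for $N\ge C(d)t^d$.
This is the theorem of \cite{BRV2}.
The next case is the analogue of frame homotopy.

\begin{cor}\label{cor:paths}
Let $0<c\le1$.
There are constants $C$ and $c'>0$ depending only on $d$ and $c$, and an integer $A$ depending only on $d$,
such that the following hold for all $t\ge1$.
\begin{enumerate}
\item If $N\ge Ct^d$, then any two elements of $\Dc_{N,t}(c)$ are joined by a path in $\Dc_{N,t}(c')$.
\item If $N\ge Ct^d$, then $\Dc_{N,t}(c)\cup\Dc_{N,3t}$ lies in a single component of the manifold $\Rc_{N,t}$.
\item For every $N$, any two elements of $\Dc_{N,At}$ are joined by a path in $\Dc_{N,t}$.
\end{enumerate}
\end{cor}
\begin{proof}
As $d\ge2$, the space $\Cc_N$ is path connected.
Parts (i) and~(ii) follow from Theorem~\ref{thm:main} with $(K,L)=([0,1],\{0,1\})$ and from Proposition~\ref{prop:sampling}.
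No nonzero $Q\in\Pc_{\lfloor At/2\rfloor}$ vanishes on an $At$--design, as one sees by integrating $Q^2$.
Such a design therefore has $N\ge\dim\Pc_{\lfloor At/2\rfloor}\ge(At/2)^d/d!$.
For large $A\ge3$, part~(iii) thus follows from~(ii) with $c=1$.
\end{proof}

\begin{cor}\label{cor:groups}
Let $k\ge1$.
There is $c_*=c_*(d,k)>0$ such that for $0<c\le c_*$ there are $C$ and $0<c'\le c$, depending only on $d$, $k$ and $c$,
with the following property.
Let $N\ge Ct^d$ and $j<k$, and take a base point in $\Dc_{N,t}(c_0)$.
Then the image of
\[
\pi_j(\Dc_{N,t}(c))\to\pi_j(\Dc_{N,t}(c'))
\]
maps bijectively onto $\pi_j(\Cc_N)$, and so does the image of $\pi_j(\Dc_{N,t}(c))$ in $\pi_j(\Dc_{N,t})$.
The same holds for homology in place of homotopy, and for unordered configurations.
\end{cor}
\begin{proof}
Let $c_*=c_1(d,c_0)/(k+1)^2$ and $c'=c_1(d,c)/(k+1)^2$.
Theorem~\ref{thm:main}(i), applied with the constant $c_0$ to a sphere and its base point,
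shows that $\pi_j(\Dc_{N,t}(c))\to\pi_j(\Cc_N)$ is onto.
Applied with the constant $c$ to a $(j+1)$--disk and its boundary, it shows that the kernel dies in $\Dc_{N,t}(c')$,
hence also in $\Dc_{N,t}$.
(For $j=0$, use Corollary~\ref{cor:paths}.)
The argument for homology is the same, since a $j$--cycle is carried by a map from a finite $j$--dimensional complex $L$,
and a chain that it bounds by a map from a finite $(j+1)$--dimensional complex containing $L$.
\end{proof}

For $d=2$, the fundamental group of $\Cc_N/\Sf_N$ is the spherical braid group, so we have the following.

\begin{cor}\label{cor:braids}
Let $d=2$, let $c>0$ be sufficiently small and let $N\ge C(c)t^2$.
Then every spherical braid on $N$ strands is traced by a loop of unordered $c$--separated $t$--designs.
A loop of such designs is contractible in $\Dc_{N,t}/\Sf_N$ if and only if its braid is trivial.
\end{cor}

\section{The space $\Gc_{N,t}(c)$ for the $2$--sphere}\label{sec:S2}

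In this section $d=2$ and homology has integer coefficients.
We identify $S^2$ with the Riemann sphere, the north pole being $0$.
For $N\ge3$, let $\Mc_{0,N}=\Cc_N/\operatorname{PSL}_2(\Cpx)$.
Since $\SO(3)\subseteq\operatorname{PSL}_2(\Cpx)$, there is a natural map
\begin{equation}\label{eq:toM}
\Gc_{N,t}(c)=\Dc_{N,t}(c)/\SO(3)\longrightarrow\Mc_{0,N}.
\end{equation}
When $N\asymp t^2$, Theorem~\ref{thm:main} gives information only in bounded degrees.
We will reach degrees of order $\sqrt N$ by rotating zones of the sphere independently.

Let $\Cc_N(\Cpx)$ be the space of lists of $N$ distinct points of $\Cpx$.
We recall its homology, due to Arnold \cite{Ar} and Cohen \cite{Co}; see \cite{Si} for an exposition.
The group $H_1=H_1(\Cc_N(\Cpx))$ has a basis $(e_{uv})$, indexed by the two--element subsets of $\{1,\ldots,N\}$
and dual to the winding numbers of the differences $z_u-z_v$.
The cohomology ring is torsion free and generated in degree one, so $H_j=H_j(\Cc_N(\Cpx))$ is a subgroup of $\bigwedge^jH_1$.
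A map from a $j$--torus represents the wedge product of the classes of its $j$ coordinate circles.
For $A\subseteq\{1,\ldots,N\}$ let
\[
\tau_A=\sum_{\{u,v\}\subseteq A}e_{uv}.
\]
Grade $\bigwedge^jH_1$ by partitions of $\{1,\ldots,N\}$, assigning to each monomial in the $e_{uv}$ the partition into
connected components of its graph.
Then $H_j$ is a graded subgroup, supported on the partitions having $N-j$ blocks.
Its part belonging to such a partition is generated by the products
\begin{equation}\label{eq:forest}
\bigwedge_B\big(\tau_{B^2}\wedge\tau_{B^3}\wedge\cdots\wedge\tau_{B}\big).
\end{equation}
Here $B$ runs over the blocks with at least two elements, each given some ordering,
and $B^i$ is the set of the first $i$ elements of $B$.

For a function $a:\{1,\ldots,N\}\to\{1,\ldots,j+1\}$, put
\[
A_l=\{u\mid a(u)\le l\},\qquad\gamma(a)=\tau_{A_1}\wedge\cdots\wedge\tau_{A_j}.
\]
Take any configuration in which $|z_u|<|z_v|$ whenever $a(u)<a(v)$,
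and let the $l$th circle of a $j$--torus rotate the points indexed by $A_l$ about $0$.
Computing winding numbers shows that this torus represents $\gamma(a)$.
In particular, $\gamma(a)\in H_j$.

\begin{lemma}\label{lem:chains}
Fix any $a_0:\{1,\ldots,N\}\to\{1,\ldots,j+1\}$.
Then $H_j$ is generated by the classes $\gamma(a)$ for which $a$ differs from $a_0$ in at most $2j$ places.
\end{lemma}
\begin{proof}
We first show that the classes $\gamma(a)$, without restriction on $a$, generate $H_j$.
Call the list of block sizes of a partition, in decreasing order, its type, and order types lexicographically.
Consider a generator~\eqref{eq:forest}, with blocks $B_1,\ldots,B_r$ numbered so that $|B_1|\ge\cdots\ge|B_r|\ge2$.
Let $a$ be the function whose sets $A_1\subset\cdots\subset A_j$ are
\[
B_1^2\subset B_1^3\subset\cdots\subset B_1\subset B_1\cup B_2^2\subset B_1\cup B_2^3\subset\cdots\subset B_1\cup\cdots\cup B_r.
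\]
With $A_0=\emptyset$, we have $\gamma(a)=\bigwedge_l(\tau_{A_l}-\tau_{A_{l-1}})$.
A term of its expansion selects, for each $l$, an edge within $A_l$ that meets $A_l\setminus A_{l-1}$.
The terms in which every edge lies inside a block add up to~\eqref{eq:forest}.
In any other term, let $i$ be least such that some edge joins $B_i$ to a later block.
The edges selected at the steps belonging to $B_1,\ldots,B_i$ then lie inside these blocks and form spanning trees of them.
So $B_1,\ldots,B_{i-1}$ are components of the graph, while another component strictly contains $B_i$.
Such a term has larger type.
Thus $\gamma(a)$ differs from~\eqref{eq:forest} by a sum of homogeneous elements of $H_j$ of larger type,
and our assertion follows by downward induction on the type.

Now suppose $a$ differs from $a_0$ exactly on a set $D$ with $|D|>2j$.
For $I\subseteq D$, let $a_I$ agree with $a$ on $I$ and with $a_0$ elsewhere.
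The coefficient of a given monomial in $\gamma(a_I)$ depends only on the values of $a_I$ at the endpoints of its $j$ edges,
and these omit some element of $D$.
Hence
\[
\sum_{I\subseteq D}(-1)^{|I|}\gamma(a_I)=0.
\]
This expresses $\gamma(a)$ as an integer combination of classes of functions closer to $a_0$.
Induction on $|D|$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:tori}
There are absolute constants $C_2,c_2>0$ with the following property.
Let $N\ge C_2t^2$ and $q=\lfloor\sqrt N\rfloor$.
Suppose $a:\{1,\ldots,N\}\to\{1,\ldots,j+1\}$ satisfies
\begin{equation}\label{eq:balanced}
|A_1|\ge N/3,\qquad|A_j|\le N/2,\qquad|A_{l+1}|-|A_l|\ge q\quad(1\le l<j).
\end{equation}
Then some torus in $\Cc_N(\Cpx)$ representing $\gamma(a)$ is homotopic in $\Cc_N$ to a torus in $\Dc_{N,t}(c_2)$.
\end{lemma}
\begin{proof}
We may assume $N$ is large.
Let $i_0=\lfloor q/2\rfloor$, so that $N/5\le i_0^2\le N/4$.
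Form an increasing sequence of integers $0=n_0<n_1<\cdots<n_r=N$ as follows.
Take the numbers $i^2$ and $N-i^2$ for $0\le i\le i_0$, and the numbers $|A_1|,\ldots,|A_j|$.
Between $i_0^2$ and $N-i_0^2$ all gaps are then at least $q$;
insert further integers to make these gaps lie between $q$ and $2q$.

Cut the sphere into zones along the colatitudes $2\arcsin\sqrt{n_i/N}$, so that the $i$th zone has measure $(n_i-n_{i-1})/N$.
Divide it by meridians into $n_i-n_{i-1}$ congruent pieces.
In each piece, place a point at the middle colatitude and the middle longitude.
Every zone has width $\asymp N^{-1/2}$, and its middle circle has length $\asymp(n_i-n_{i-1})N^{-1/2}$.
So each piece has measure $1/N$ and diameter $O(N^{-1/2})$,
and the points are at mutual distance $\gtrsim N^{-1/2}$.
All of this remains true if the zones are rotated independently about the polar axis.

Label the points so that $A_l$ indexes the $|A_l|$ northernmost ones, which occupy a union of zones.
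Rotating these sets gives a torus representing $\gamma(a)$.
For each configuration $X$ of this torus, the pieces give a coupling of $\mu_X$ with $\sigma$ at distance $O(N^{-1/2})$.
By Lemma~\ref{lem:move},
\[
e(X)\lesssim tN^{-1/2},\qquad s(X)\ge1-O(tN^{-1/2}),\qquad b(X)\lesssim1.
\]
If $C_2$ is large, Proposition~\ref{prop:correct} gives the homotopy.
\end{proof}

\begin{thm}\label{thm:M0N}
Let $C_2$ and $c_2$ be as in Lemma~\ref{lem:tori}, and let $N\ge C_2t^2$.
The homomorphism $H_j(\Gc_{N,t}(c))\to H_j(\Mc_{0,N})$ induced by~\eqref{eq:toM} is
\begin{enumerate}
\item surjective if $0<c\le c_2$ and $1\le j\le\sqrt N/20$;
\item not surjective if $c>0$ and $2\pi\sqrt N/c\le j\le N-3$.
\end{enumerate}
\end{thm}
\begin{proof}
For~(i), note that $20j\le q=\lfloor\sqrt N\rfloor$.
Choose $a_0$ with $|A_l|=\lfloor N/3\rfloor+2ql$ for $1\le l\le j$.
Every $a$ that differs from $a_0$ in at most $2j$ places satisfies~\eqref{eq:balanced}.
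By Lemmas~\ref{lem:chains} and~\ref{lem:tori}, the image of $H_j(\Dc_{N,t}(c))$ in $H_j(\Cc_N)$
contains the image of $H_j(\Cc_N(\Cpx))$.
It remains to see that $\Cc_N(\Cpx)\to\Mc_{0,N}$ is surjective on homology.
Each point of $\Mc_{0,N}$ has a unique representative $(0,1,z_3,\ldots,z_{N-1},\infty)$.
Moving the last coordinate along the positive real axis from $\infty$ to $2+\sum_{u=3}^{N-1}|z_u|$
gives a section of this map up to homotopy.

For~(ii), use instead the representatives with $z_1=0$, $z_{j+2}=1$ and $z_{j+3}=\infty$, and let
\[
Y=\{z\in\Mc_{0,N}\mid z_2,\ldots,z_{j+1}\in\Reals,\ 0<z_2<\cdots<z_{j+1}<1\}.
\]
Since the coordinates of a point of $\Mc_{0,N}$ are distinct, $Y$ is closed.
It is a submanifold of codimension $j$, cooriented by the imaginary parts of $z_2,\ldots,z_{j+1}$.
Fix radii $0<r_2<\cdots<r_{j+1}<1$, and fix distinct values of $z_{j+4},\ldots,z_N$ in $\Cpx$ outside the closed unit disk.
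The torus $\{|z_u|=r_u,\ 2\le u\le j+1\}$ meets $Y$ transversally in exactly one point.
So its homology class has no representative disjoint from $Y$.
On the other hand, a configuration in $S^2$ that maps into $Y$ has $j+3$ points on a circle,
while a $c$--separated configuration has at most $2\pi\sqrt N/c$ points on any circle.
Thus the image of~\eqref{eq:toM} is disjoint from $Y$.
\end{proof}

The Poincar\'e polynomial of $\Mc_{0,N}$ is $\prod_{i=2}^{N-2}(1+iy)$, by \cite{Ar}.
Since~\eqref{eq:toM} factors through $\Dc_{N,t}/\SO(3)$, we obtain a bound for the space of all designs.

\begin{cor}\label{cor:betti}
If $N\ge C_2t^2$ and $1\le j\le\sqrt N/20$, then the $j$th Betti number of $\Dc_{N,t}/\SO(3)$ is at least
the $j$th elementary symmetric function of $2,3,\ldots,N-2$.
\end{cor}

Theorem~\ref{thm:M0N} suggests that the factor $k+1$ in Theorem~\ref{thm:main}(i) can be removed in a wide range:

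\begin{conj}
Let $d=2$ and $0<c\le1$.
There are $C,c',\eps>0$, depending only on $c$, such that if $N\ge Ct^2$ and $\dim K\le\eps\sqrt N$,
then every map $(K,L)\to(\Cc_N,\Dc_{N,t}(c))$ is homotopic relative to $L$ to a map into $\Dc_{N,t}(c')$.
\end{conj}

By Theorem~\ref{thm:main}(ii), any design outside the component found in Corollary~\ref{cor:paths}
has $s(X)<\alpha$ once $N\ge C(d,\alpha)t^d$.
We have not been able to decide whether there are such designs.

\begin{ques}
Given $d\ge2$ and $t$, is $\Dc_{N,t}$ connected for all sufficiently large $N$?
\end{ques}

\end{document}
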